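\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\title{\Large\bf Strong solutions of random time change equations with two clocks and measurable rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study whether the multiparameter time change equations of Kurtz determine their solutions as functions of the driving processes, and we answer the question for two clocks. For arbitrary drivers, uniqueness in law implies that the solution is strong. If the drivers are independent Markov processes, one of them reversible, and the initial law is absolutely continuous, then there is a unique strong solution for all Borel rates lying between two positive constants. For two Brownian motions of any dimensions this holds from every starting point. For continuous rates, uniqueness holds path by path. Examples show that neither reversibility nor the restriction to two clocks can simply be dropped.
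\end{abstract}

\section{Introduction}

A random time change builds a Markov process by running simpler processes at speeds that depend on the current state. The construction is due to Volkonskii \cite{Vol} for one process, and to Helms \cite{Hel} and Kurtz \cite{Ku80} for several. Given processes $Y=(Y_1,\dots,Y_n)$ and rates $\beta_k\ge0$, one solves
\begin{equation}\label{tce}
X(t)=\big(Y_1(\tau_1(t)),\dots,Y_n(\tau_n(t))\big),\qquad \tau_k(t)=\int_0^t\beta_k(X(s))\,ds .
\end{equation}
If the $Y_k$ are independent Markov processes with generators $A_k$, then formally $X$ has generator $\sum_k\beta_kA_k$. We always assume that $\sum_k\beta_k$ lies between two positive constants. As for It\^o equations, there are two notions of solution (see \cite[Chapter 6]{EK} and \cite{Ku07}).

\begin{definition}
For $u\in\R_+^n$, let $\G_u=\sigma(Y_k(r):r\le u_k,\ k\le n)$, and let $\tau^u$ be the path $\tau$ stopped when it leaves the box $[0,u]$. A solution of \eqref{tce}, on any probability space, is {\bf nonanticipating} if $\tau^u$ and $Y$ are conditionally independent given $\G_u$, for every $u$. It is {\bf strong} if, in addition, $\tau$ is almost surely a measurable function of $Y$.
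\end{definition}

Nonanticipating solutions are well understood, because they correspond to solutions of a martingale problem. The following is a typical consequence of \cite{Ku80}, \cite[Chapter 6]{EK} and the uniqueness theorem of Stroock and Varadhan \cite{SV}.

\begin{theorem}\label{kurtz}
Let $Y_1,\dots,Y_n$ be independent real Brownian motions started at a fixed point, and let the $\beta_k$ be continuous and lie between two positive constants. Then \eqref{tce} has a nonanticipating solution. For every such solution, $X$ has the law of the diffusion with generator $\frac12\sum_k\beta_k\partial_k^2$.
\end{theorem}

This theorem does not say that $Y$ determines $X$. Equation \eqref{tce} is an ordinary differential equation for $\tau$, and its vector field is as rough as $Y$ even when the rates are smooth. With one clock the variables separate, and measurable rates can be treated; see Kr\"uhner and Schnurr \cite{KS}. With several clocks, the published results that we know rely on additional structure. Kallsen \cite{Kal} left the existence of strong solutions open for affine processes. That case was settled by Gabrielli and Teichmann \cite{GT} and by Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU}, using the monotone structure of the affine equations. D\"oring, Gonon, Pr\"omel and Reichmann \cite{DGPR} treat one random clock whose rate depends on time in a Lipschitz way. Particular switching rules have been analysed in stochastic control, for example in \cite{JWW}.

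Our aim is to settle the problem for two clocks without any regularity or monotonicity of the rates. There are three main results.
\begin{itemize}
\item For arbitrary c\`adl\`ag drivers and Borel rates, uniqueness in law implies that the solution is strong and unique (Theorem \ref{weakstrong}).
\item For two Markov processes, one of them reversible, and an absolutely continuous initial law, there is a unique strong solution for all Borel rates between two positive constants (Theorem \ref{main}).
\item For two Brownian motions of any dimensions, the same holds from every starting point (Theorem \ref{brown}).
\end{itemize}
For continuous rates we also obtain uniqueness among all solutions, anticipating or not, and almost sure continuity of the solution map (Theorem \ref{pbp}). Uniqueness in law is not assumed in the second and third results. For general elliptic operators with measurable coefficients it can fail in dimension three and higher \cite{Nad}.

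We comment briefly on the method. The pair of clocks traces an optional increasing path in the plane, in the sense of Walsh \cite{Wal}. The two envelopes of a pair of such paths are again optional, and the envelopes of two solutions are solutions. The mean distance between two solutions is therefore a difference of two expectations, each involving a single solution. This is a planar counterpart of the argument of Perkins \cite{Per} and Le Gall \cite{LeG} for one-dimensional It\^o equations. We apply it to approximate solutions, which gives existence, uniqueness and stability together. The expectations are controlled by an $L^2$ inequality of Cordes type \cite{Cor} and by a Bellman function, as in Krylov's occupation estimates \cite{Kr80}. These estimates are proved first for paths with two slopes, so no It\^o formula or smoothing property of the drivers is needed.

Some cases remain outside the paper. Rates that may vanish are covered only by Theorem \ref{weakstrong}. For general Markov drivers we do not treat individual starting points. For three or more clocks we give only a counterexample, whose rates are not Lipschitz.

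Section \ref{sec:paths} reduces \eqref{tce} to a scalar equation, and Section \ref{sec:env} studies envelopes. The occupation estimates are proved in Section \ref{sec:occ} and applied in Section \ref{sec:main}. Section \ref{sec:ex} contains examples, and the Appendix states the classical results that we quote.

\medskip\noindent
{\bf Notations:} $E_1,E_2$ are Polish spaces, $E=E_1\times E_2$, and $Y_k$ is a c\`adl\`ag process in $E_k$. For $u,w\in\R_+^2$, the relation $u\le w$ is coordinatewise, $|u|=u_1+u_2$, and $Y(u)=(Y_1(u_1),Y_2(u_2))$. All $\sigma$-fields are completed. We write $C_b$ for the bounded continuous functions, and $\|\cdot\|_p$ for the norm of $L^p(m)$, where $m$ is the reference measure of Section \ref{sec:occ}.

\section{Nonanticipating time changes}\label{sec:paths}

This section fixes the terminology for two clocks and removes the total speed from the equation.

\subsection{Optional increasing paths}

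A filtration $(\F_u)_{u\in\R_+^2}$ is {\bf compatible} if, for every $u$, it satisfies $\G_u\subset\F_u$ and $\F_u$ is conditionally independent of $Y$ given $\G_u$. A random point $S\in\R_+^2$ is a {\bf stopping point} if $\{S\le u\}\in\F_u$ for all $u$.

By a {\bf path} we mean a random Lipschitz function $y$ on $\R_+$ with $y(0)=0$ and $0\le y'\le1$. Put
\[
\gamma_y(s)=(y(s),\,s-y(s)),\qquad Z_y(s)=Y(\gamma_y(s)),\qquad \sigma_u=\max\{s:\gamma_y(s)\le u\}.
\]
We call $y$ an {\bf $\F$-path} if every $\gamma_y(s)$ is a stopping point. Equivalently, the stopped curve $\gamma_y^u=\gamma_y(\cdot\wedge\sigma_u)$ is $\F_u$-measurable for every $u$. Thus $\gamma_y$ is nonanticipating if and only if $y$ is an $\F$-path for some compatible filtration; one may take $\F_u=\G_u\vee\sigma(\gamma_y^u)$.

\subsection{A scalar equation}

Let $h=\beta_1/(\beta_1+\beta_2)$, and consider the equation
\begin{equation}\label{scalar}
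y(s)=\int_0^s h(Z_y(r))\,dr .
\end{equation}

\begin{lemma}\label{reduce}
The solutions of \eqref{tce} correspond one to one to those of \eqref{scalar}. The correspondence preserves the properties of being nonanticipating and strong, and $y$ is a measurable function of $X$.
\end{lemma}

\begin{proof}
If $\tau$ solves \eqref{tce}, then $|\tau|$ is bi-Lipschitz, and $y=\tau_1\circ|\tau|^{-1}$ solves \eqref{scalar} by the chain rule. Conversely, if $y$ solves \eqref{scalar}, then
\begin{equation}\label{back}
\tau=\gamma_y\circ\Phi^{-1},\qquad \Phi(s)=\int_0^s\frac{dr}{(\beta_1+\beta_2)(Z_y(r))},
\end{equation}
solves \eqref{tce}. These maps are inverse to each other. Each of $\tau^u$ and $\gamma_y^u$ is a measurable function of the other and of $Y$ restricted to $[0,u]$. Finally, $X$ determines $\tau$ through \eqref{tce}.
\end{proof}

To a path $y$ we attach its mean position, its residual and its occupation measure:
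\begin{gather*}
J(y)=\EE\int_0^\infty e^{-s}y(s)\,ds=\EE\int_0^\infty e^{-s}y'(s)\,ds,\\
R(y)=\EE\int_0^\infty e^{-s}\,|y'(s)-h(Z_y(s))|\,ds,\qquad
\mu_y(f)=\EE\int_0^\infty e^{-s}f(Z_y(s))\,ds .
\end{gather*}
So $y$ solves \eqref{scalar} exactly when $R(y)=0$, and $|J(y)-\mu_y(h)|\le R(y)$. With probability close to one, $\{Y(u):u\le(T,T)\}$ lies in a fixed compact set. Hence the family of all the probability measures $\mu_y$ is tight.

\section{Envelopes and uniqueness in law}\label{sec:env}

The restriction to two clocks enters through the next lemma. Its first two parts belong to the theory of optional increasing paths \cite{Wal}, and we include the proof.

\begin{lemma}\label{env}
Let $y$ and $z$ be $\F$-paths.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $s\le|u|$, then $\{y(s)\le u_1\}$ and $\{s-y(s)\le u_2\}$ belong to $\F_u$.
\item $y\vee z$ and $y\wedge z$ are $\F$-paths.
\item $R(y\vee z)+R(y\wedge z)=R(y)+R(z)$, and
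\begin{equation}\label{dist}
\EE\int_0^\infty e^{-s}|y(s)-z(s)|\,ds=J(y\vee z)-J(y\wedge z).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\sigma_u<s$. Since $s\le|u|$, the exit point $\gamma_y(\sigma_u)$ is not the corner $u$. It therefore lies on exactly one of the top and right sides of $[0,u]$. If it lies on the top, then $s-y(s)\ge u_2$, so $y(s)\le u_1$. If it lies on the right, then $y$ exceeds $u_1$ immediately after $\sigma_u$, so $y(s)>u_1$. Hence
\[
\{y(s)\le u_1\}=\{\sigma_u\ge s\}\cup\{\sigma_u<s,\ y(\sigma_u)<u_1\}\in\F_u .
\]
The other event is handled by symmetry.

(ii) The event $\{\gamma_{y\vee z}(s)\le u\}$ is empty if $s>|u|$. Otherwise it equals
\[
\{y(s)\le u_1\}\cap\{z(s)\le u_1\}\cap\big(\{s-y(s)\le u_2\}\cup\{s-z(s)\le u_2\}\big),
\]
which belongs to $\F_u$ by (i). The minimum is treated in the same way.

(iii) We have $y'=z'$ almost everywhere on $\{y=z\}$. So for almost every $s$, the two envelopes have the same values and derivatives as $y$ and $z$, in some order. This gives the first identity. The second follows from $|y-z|=y\vee z-y\wedge z$.
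\end{proof}

The next theorem needs no Markov or independence assumption, and each rate is allowed to vanish.

\begin{theorem}\label{weakstrong}
Let $Y_1,Y_2$ be c\`adl\`ag processes, and let $\beta_1,\beta_2\ge0$ be Borel functions whose sum lies between two positive constants. Suppose that $X$ has the same law for all nonanticipating solutions of \eqref{tce}. Then there is a measurable map $F$ such that every nonanticipating solution satisfies $\tau=F(Y)$ almost surely.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce}, $J$ takes the same value on all nonanticipating solutions of \eqref{scalar}. Take two of them, $y$ and $z$. As in the Yamada--Watanabe argument \cite{Ku07}, realize them on one space so that they are conditionally independent given $Y$.

Let $\F_u=\G_u\vee\sigma(\gamma_y^u,\gamma_z^u)$. For $\Gamma\in\sigma(\gamma_y^u)$ and $\Gamma'\in\sigma(\gamma_z^u)$, the variable
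\[
\PP(\Gamma\cap\Gamma'\mid Y)=\PP(\Gamma\mid Y)\,\PP(\Gamma'\mid Y)
\]
is $\G_u$-measurable. So $\F$ is compatible. By Lemma \ref{env}, both envelopes are nonanticipating solutions, and \eqref{dist} gives $y=z$ almost surely. Conditionally independent variables that are almost surely equal have the same conditional law, and that law is a point mass.
\end{proof}

\section{Occupation estimates}\label{sec:occ}

We now turn to Markov drivers. The following condition is in force throughout this section.

\begin{condition}\label{cond}
\begin{enumerate}[label={\rm(\roman*)}]
\item For $k=1,2$, $P^{(k)}$ is the transition function of a Markov process in $E_k$ that has c\`adl\`ag paths from every starting point. Given $Y(0)$, the processes $Y_1,Y_2$ are independent and have these transition functions.
\item $m_k$ is a locally finite Borel measure on $E_k$ with $m_kP^{(k)}_t\le m_k$, and $P^{(2)}_t$ is symmetric on $L^2(m_2)$.
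\item The rates are Borel, and $K^{-1}\le\beta_k\le K$ for some $K>1$.
\end{enumerate}
\end{condition}

Put $m=m_1\otimes m_2$, $P_w=P^{(1)}_{w_1}\otimes P^{(2)}_{w_2}$ and $\e=1/(1+K^2)$, so that $\e\le h\le1-\e$. Call a filtration {\bf Markov} if $Y$ is adapted to it and
\begin{equation}\label{markov}
\EE[f(Y(u+w))\mid\F_u]=P_wf(Y(u))
\end{equation}
for all bounded Borel $f$ and all $u,w$. Every compatible filtration is Markov. A path is {\bf admissible} if $\e\le y'\le1-\e$ and $y$ is an $\F$-path for a Markov filtration.

\subsection{The generators}

The operators $P_{(t,0)}$ and $P_{(0,t)}$ form commuting contraction semigroups on $L^2(m)$. They are strongly continuous. Indeed, $C_b\cap L^2$ is dense, and for $f$ in this class $P_wf\to f$ pointwise as $w\to0$, with $\|P_wf\|_2\le\|f\|_2$. Let $A_1,A_2$ be their generators. On $D=D(A_1)\cap D(A_2)$ define
\[
L=\tfrac12(A_1+A_2),\qquad M=\tfrac12(A_1-A_2),\qquad L_\theta=L+(2\theta-1)M .
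\]
On $D$, the generator of $T^\theta_t=P_{(\theta t,(1-\theta)t)}$ coincides with $L_\theta$.

\begin{lemma}\label{ops}
Let $f\in L^2(m)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $G=(1-L)^{-1}$ is a positivity preserving contraction of $L^2(m)$ with range $D$, and $\|MG\|\le1$.
\item There is a unique $v\in D$ such that
\begin{equation}\label{resolvent}
v-Lv-(2h-1)Mv=f .
\end{equation}
\item If $f\ge0$, there is $\bar v\in D$ with $\bar v\ge0$, $\|\bar v\|_2\le\|f\|_2/(2\e)$, and $\bar v-L_\theta\bar v\ge f$ for all $\theta\in[\e,1-\e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $Q_t=(1-P_{(0,t)})^{1/2}$ is self-adjoint and commutes with the first semigroup. Since $A_1$ is dissipative, every $v\in D$ satisfies
\[
\langle A_1v,A_2v\rangle=-\lim_{t\downarrow0}t^{-1}\langle A_1Q_tv,Q_tv\rangle\ge0 .
\]
Consequently
\[
\|A_1v\|_2^2+\|A_2v\|_2^2\le4\|Lv\|_2^2,\qquad \|Mv\|_2\le\|Lv\|_2\le\|v-Lv\|_2 .
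\]
The first inequality shows that $L$ is closed on $D$. The space $D$ is dense and invariant under $T^{1/2}$, so it is a core. Thus $L$ is the generator of $T^{1/2}$, and (i) follows.

Since $|2h-1|\le1-2\e$, the two maps
\[
\phi\mapsto f+(2h-1)MG\phi,\qquad \phi\mapsto f+(1-2\e)|MG\phi|
\]
are contractions of $L^2(m)$ with constant $1-2\e$. Applying $G$ to their fixed points gives $v$ and $\bar v$, respectively.
\end{proof}

\subsection{Estimates along admissible paths}

\begin{lemma}\label{cont}
Let $y_n$ be paths with slopes in $[\e,1-\e]$ that converge to $y$, locally uniformly in probability. Suppose that, for some $1\le p<\infty$ and $C<\infty$,
\begin{equation}\label{kry}
\mu_{y_n}(|f|)\le C\|f\|_p\qquad\text{for all $n$ and all Borel $f$.}
\end{equation}
Then $\mu_y$ satisfies the same bound. Moreover, if $f\in L^p(m)$ or $f$ is bounded and Borel, then
\[
\EE\int_0^\infty e^{-s}\,|f(Z_{y_n}(s))-f(Z_y(s))|\,ds\to0 .
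\]
\end{lemma}

\begin{proof}
By passing to subsequences we may assume almost sure convergence. Both coordinates of $\gamma_y$ are strictly increasing, and each $Y_k$ has countably many jumps. So $Z_{y_n}(s)\to Z_y(s)$ for all but countably many $s$. This proves both assertions for $f\in C_b$.

Since $C_b\cap L^p(m)$ is dense in $L^p(m+\mu_y)$, the bound extends to all Borel $f$. The convergence then extends to $L^p(m)$ by density. It extends to bounded $f$ by tightness, because compact sets have finite $m$-measure.
\end{proof}

\begin{lemma}\label{occ}
Suppose that $Y(0)$ has a density $\rho\in L^2(m)$, and let $y$ be admissible. Then, for $f\in L^2(m)$,
\begin{equation}\label{l2}
\mu_y(|f|)\le(2\e)^{-1}\|\rho\|_2\,\|f\|_2 .
\end{equation}
If $v$ solves \eqref{resolvent}, then for every $N>0$,
\begin{equation}\label{err}
|\mu_y(f)-\EE v(Y(0))|\le2N R(y)+\e^{-1}\|\rho\|_2\,\big\|(|Mv|-N)^+\big\|_2 .
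\end{equation}
\end{lemma}

\begin{proof}
For $\eta>0$ define a {\em tracking path} $y^\eta$ as follows. On $[j\eta,(j+1)\eta]$ its slope is $\e$ if $y(j\eta)\le y^\eta(j\eta)$, and $1-\e$ otherwise. By induction, $|y^\eta-y|\le\eta$. Write $\theta(s)$ for its slope and $Z^\eta=Z_{y^\eta}$.

The curve $\gamma_{y^\eta}$ has finitely many possible histories up to time $j\eta$. Consider the event that it follows a given history, ending at a point $z$, and then takes a given slope $\theta$. By Lemma \ref{env}(i), this event belongs to $\F_z$. On it,
\[
Z^\eta(j\eta+r)=Y\big(z+r(\theta,1-\theta)\big),\qquad 0\le r\le\eta .
\]
Each $Y(u)$ has a density in $L^2(m)$. So for $v\in D$ we may evaluate the identity
\[
v=\int_0^re^{-s}T^\theta_s(v-L_\theta v)\,ds+e^{-r}T^\theta_rv
\]
at $Y(z)$, integrate over the event, and use \eqref{markov}. Summing over events and steps gives, for all $t$,
\begin{equation}\label{dynkin}
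\EE v(Y(0))=\EE\int_0^te^{-s}(v-L_{\theta(s)}v)(Z^\eta(s))\,ds+e^{-t}\,\EE v(Z^\eta(t)).
\end{equation}
Taking for $v$ the function $\bar v$ that Lemma \ref{ops}(iii) attaches to $|f|$, we obtain \eqref{l2} for $y^\eta$. Lemma \ref{cont} transfers it to $y$.

Now let $v\in D$ be arbitrary. By \eqref{l2} for $y^\eta$, the last term of \eqref{dynkin} tends to zero along some sequence $t\to\infty$. Next let $\eta\to0$. The slopes $\theta(\cdot)$ converge to $y'$ in the weak$^*$ sense, path by path. By Lemma \ref{cont}, the processes $v(Z^\eta)$, $Lv(Z^\eta)$ and $Mv(Z^\eta)$ converge in $L^1(e^{-s}ds\otimes\PP)$. Hence
\[
\EE v(Y(0))=\EE\int_0^\infty e^{-s}\big[v-Lv-(2y'(s)-1)Mv\big](Z_y(s))\,ds .
\]
By \eqref{l2}, $\mu_y$ does not charge $m$-null sets. So if $v$ solves \eqref{resolvent}, then
\[
\mu_y(f)-\EE v(Y(0))=2\,\EE\int_0^\infty e^{-s}\big(y'(s)-h(Z_y(s))\big)Mv(Z_y(s))\,ds .
\]
To obtain \eqref{err}, use $|Mv|\le N+(|Mv|-N)^+$, the bound $|y'-h|\le1$, and \eqref{l2}.
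\end{proof}

\section{Equations with measurable rates}\label{sec:main}

The envelope identity \eqref{dist} turns the preceding estimates into a Cauchy criterion. We state it in a form that serves both of our applications.

\begin{proposition}\label{crit}
Assume Condition \ref{cond} and the following two properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item For some $1\le p<\infty$ and $C<\infty$, we have $\mu_y(|f|)\le C\|f\|_p$ for all admissible $y$ and Borel $f$.
\item For every bounded Borel $f$ with compact support, there is a constant $c_f$ such that $\mu_y(f)\to c_f$ as $R(y)\to0$, uniformly over admissible $y$.
\end{enumerate}
Then \eqref{scalar} has a strong solution $y$, and every nonanticipating solution equals $y$ almost surely. Any admissible $\G$-paths $y_n$ with $R(y_n)\to0$ converge to $y$, locally uniformly in probability.
\end{proposition}

\begin{proof}
Apply (b) to $f=h1_\Lambda$, with $\Lambda$ a large compact set, and use tightness. This shows that $J(y)-J(z)\to0$ as $R(y)+R(z)\to0$, uniformly over admissible $y$ and $z$. If $y$ and $z$ are admissible for the same filtration, then so are their envelopes. By Lemma \ref{env}(iii),
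\begin{equation}\label{cauchy}
\EE\int_0^\infty e^{-s}|y(s)-z(s)|\,ds\to0\qquad\text{as }R(y)+R(z)\to0 .
\end{equation}

We next construct $\G$-paths with small residual. Given $\delta>0$, property (a) and tightness provide a continuous $\varphi:E\to[\e,1-\e]$ such that $\mu_y(|h-\varphi|)\le\delta$ for all admissible $y$. Let $y_\eta$ be the Euler path, whose slope on $[j\eta,(j+1)\eta]$ is $\varphi(Z_{y_\eta}(j\eta))$. Up to its exit from $[0,u]$ it uses only the values of $Y$ on $[0,u]$, so it is an admissible $\G$-path.

Fix a sample point. Every sequence $\eta\to0$ has a subsequence along which $y_\eta$ converges locally uniformly, say to $y_*$. Along it, both $y_\eta'(s)$ and $\varphi(Z_{y_\eta}(s))$ tend to $\varphi(Z_{y_*}(s))$ for almost every $s$. Therefore
\[
\int_0^\infty e^{-s}\,|y_\eta'-\varphi(Z_{y_\eta})|\,ds\to0 .
\]
By dominated convergence, $R(y_\eta)\le2\delta$ for small $\eta$.

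Now take any admissible $\G$-paths $y_n$ with $R(y_n)\to0$. By \eqref{cauchy} and equicontinuity, they converge locally uniformly in probability to a path $y$. The coordinates of all the curves increase at rate at least $\e$, so the stopped curves converge as well, and $y$ is a $\G$-path. Lemma \ref{cont} lets us pass to the limit in $\int_0^sh(Z_{y_n})\,dr$, so $y$ solves \eqref{scalar}.

Finally, let $z$ be a solution that is an $\F$-path for a compatible filtration. The $y_n$ are also $\F$-paths, and \eqref{cauchy} gives $z=y$.
\end{proof}

\subsection{Markov processes}

\begin{theorem}\label{main}
Assume Condition \ref{cond}, and suppose that the law of $Y(0)$ is absolutely continuous with respect to $m$. Then \eqref{tce} has a strong solution $\tau$, and every nonanticipating solution equals $\tau$ almost surely. If Borel rates $\beta^n$ with values in $[K^{-1},K]$ converge to $\beta$ $m$-almost everywhere, then their solutions converge to $\tau$, locally uniformly in probability.
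\end{theorem}

\begin{proof}
Let $\rho$ be the density of $Y(0)$. An equivalent change of measure with a $\G_0$-measurable density affects neither the hypotheses nor the conclusions. We may therefore replace $\rho$ by a multiple of $\rho\wedge1$, which belongs to $L^2(m)$.

Property (a) is then \eqref{l2}. Property (b) follows from \eqref{err}, by choosing $N$ large and then $R(y)$ small. Proposition \ref{crit} and Lemma \ref{reduce} give the first assertion.

For the second, let $h_n,y_n,\Phi_n$ correspond to $\beta^n$. By (a) and tightness, $\mu_{y_n}(|f_n|)\to0$ for every uniformly bounded sequence $f_n$ that tends to zero almost everywhere. In particular $R(y_n)=\mu_{y_n}(|h_n-h|)\to0$, so $y_n\to y$. The same observation and Lemma \ref{cont} give $\Phi_n\to\Phi$ in \eqref{back}.
\end{proof}

\subsection{Brownian motions}

\begin{theorem}\label{brown}
Let $Y_1,Y_2$ be independent standard Brownian motions in $\R^{d_1}$ and $\R^{d_2}$, started at any fixed point $x$. Let $\beta_1,\beta_2$ be Borel functions with values in $[K^{-1},K]$. Then all the conclusions of Theorem \ref{main} hold, with $m$ equal to Lebesgue measure.
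\end{theorem}

\begin{proof}
Condition \ref{cond} holds, with $D=H^2(\R^d)$ and $d=d_1+d_2$. It suffices to verify (a) and (b), because the proof of stability used nothing else.

For an admissible $y$, the process $Z^\eta$ from the proof of Lemma \ref{occ} is a continuous martingale. Its covariance rate is the block matrix $\operatorname{diag}(\theta(s)I,(1-\theta(s))I)$. Krylov's estimate (Theorem \ref{A1}) gives \eqref{kry} for the tracking paths, with $p=d$. Lemma \ref{cont} then gives (a).

Let $f$ be bounded with compact support, and let $v=G\phi$ solve \eqref{resolvent}. We claim that $v$ has a bounded continuous version. Let $h_n,f_n$ be mollifications of $h,f$, and let $v_n=G\phi_n$ be the corresponding solutions. Then
\[
\phi_n-\phi=\big(1-(2h_n-1)MG\big)^{-1}\big[f_n-f+2(h_n-h)MG\phi\big]\to0\quad\text{in }L^2 .
\]
By elliptic regularity, each $v_n$ is smooth and vanishes at infinity. The maximum principle gives $|v_n|\le\sup|f|$, and the $v_n$ are equicontinuous by Theorem \ref{A2}. This proves the claim. We show that (b) holds with $c_f=v(x)$.

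Let $y$ be admissible for $\F$, and fix $t_0\in(0,1]$. Adjoin to $\F_0$ an independent variable $\Theta$, uniform on $[0,t_0]$. Then $S=\gamma_y(\Theta)$ is a stopping point, and so is each $\gamma_y(\Theta+s)$. Put
\[
\tilde Y(u)=Y(S+u),\qquad \tilde\F_u=\F_{S+u},\qquad \tilde y(s)=y(\Theta+s)-y(\Theta),
\]
where $\F_U=\{\Gamma:\Gamma\cap\{U\le w\}\in\F_w\text{ for all }w\}$. Approximating $S+u$ from above by dyadic stopping points shows that $\tilde\F$ is Markov for $\tilde Y$. For stopping points $U',U$ one has $\{U'\le U\}\in\F_U$, so $\tilde y$ is an $\tilde\F$-path.

By (a), $\tilde Y(0)=Z_y(\Theta)$ has a density $\rho$ whose norm in $L^{d/(d-1)}$ is bounded by a constant depending on $t_0$ but not on $y$. The event $B=\{\rho(\tilde Y(0))\le N'\}$ belongs to $\tilde\F_0$, and it satisfies
\[
\PP(B^c)\le C(t_0)(N')^{-1/(d-1)},\qquad \|\rho1_{\{\rho\le N'\}}\|_2\le\sqrt{N'} .
\]
Apply \eqref{err} to $\tilde Y$ and $\tilde y$ under $\PP(\cdot\mid B)$, and multiply by $\PP(B)$. This gives
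\[
\Big|\EE\,1_B\Big(\int_0^\infty e^{-s}f(Z_y(\Theta+s))\,ds-v(Z_y(\Theta))\Big)\Big|
\le2eN R(y)+\e^{-1}\sqrt{N'}\,\big\|(|Mv|-N)^+\big\|_2 .
\]
The left side differs from $|\mu_y(f)-v(x)|$ by at most
\[
2\big(t_0+\PP(B^c)\big)\sup|f|+\EE\sup_{u\le(t_0,t_0)}|v(Y(u))-v(x)| .
\]
Choose successively $t_0$ small, $N'$ large, $N$ large and $R(y)$ small. This proves (b).
\end{proof}

\subsection{Continuous rates}

For continuous rates the requirement of nonanticipation can be removed.

\begin{theorem}\label{pbp}
Let $\beta_1,\beta_2$ be continuous with values in $[K^{-1},K]$. Suppose that $X$ has the same law for all nonanticipating solutions, as it does in Theorems \ref{main} and \ref{brown}. Then, for almost every $\omega$, the deterministic equation \eqref{tce} driven by $Y(\omega)$ has exactly one solution. If $w^n\to Y(\omega)$ in the product of the two Skorokhod topologies, then any clocks solving \eqref{tce} with driver $w^n$ converge to this solution, locally uniformly.
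\end{theorem}

\begin{proof}
For a pair $w$ of c\`adl\`ag functions, let $\mathcal S(w)$ be the set of solutions of \eqref{scalar} driven by $w$. Limits of Euler paths belong to $\mathcal S(w)$, by the argument in Proposition \ref{crit}. For the same reason, a solution on a bounded interval can always be continued.

Suppose that $w^n\to w$, $y_n\in\mathcal S(w^n)$ and $y_n\to y$. Then $w^n(\gamma_{y_n}(s))\to w(\gamma_y(s))$ for all but countably many $s$, so $y\in\mathcal S(w)$. In particular $\mathcal S(w)$ is compact. It is closed under $\vee$ and $\wedge$, so it has a largest element $\bar y_w$. The map $w\mapsto\bar y_w(s)$ is upper semicontinuous, and hence Borel.

Let $w$ and $\tilde w$ agree on $[0,u]$. Follow $\bar y_w$ until its curve leaves $[0,u]$, and then continue it as a solution for $\tilde w$. This shows that $\bar y_w\le\bar y_{\tilde w}$ up to that exit time. By symmetry, the two paths agree up to the smaller of their exit times. Both coordinates are strictly increasing, so the exit times are equal. Thus $\bar y_Y$ is a $\G$-path.

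The same holds for the smallest solution. By Theorem \ref{weakstrong}, the largest and smallest solutions coincide almost surely. The last assertion follows from compactness, the closure property above, and \eqref{back}.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples apply the main results. The last two concern their hypotheses.

\begin{example}[Jump processes and degenerate diffusions]{\rm
Theorem \ref{main} applies, with Lebesgue measure, when $Y_1$ is any L\'evy process and $Y_2$ is a symmetric L\'evy process. It gives, for instance, a strong construction of a Brownian motion and a symmetric stable process whose speeds are Borel functions of their sum. The state spaces need not be locally compact: $Y_2$ may be the Ornstein--Uhlenbeck process on Wiener space.

Theorem \ref{brown} covers the equation
\[
V(t)=V(0)+\sum_{k=1}^2\Sigma_kW_k\Big(\int_0^tb_k(V(s))\,ds\Big),
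\]
where $V(0)$ is fixed, the $W_k$ are independent Brownian motions, and the $b_k$ are Borel with values in $[K^{-1},K]$. The matrices $\Sigma_k$ are arbitrary, so $V$ need not be elliptic.}
\end{example}

\begin{example}[Planar martingales]{\rm
Let $X$ be a continuous local martingale in $\R^2$, started at $x$, such that
\[
\langle X_1,X_2\rangle=0,\qquad \langle X_k\rangle_t=\int_0^t\beta_k(X(s))\,ds,
\]
where the $\beta_k$ are Borel with values in $[K^{-1},K]$. By Knight's theorem \cite[Chapter V]{RY}, $X_k=B_k(\langle X_k\rangle)$ for independent Brownian motions $B_1,B_2$. We claim that $X$ is a measurable function of $(B_1,B_2)$.

Let $y$ be the solution given by Theorem \ref{brown}. Letting $\eta\to0$ in the martingales $Z^\eta$ shows that $Z_y$ is a martingale with orthogonal coordinates and brackets $\gamma_y$. After the time change \eqref{back}, it has the same description as $X$. By Theorem \ref{A3}, it has the same law as $X$. Since $(B_1,B_2)$ is a fixed functional of $X$, the claim follows.}
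\end{example}

\begin{example}[Two irreversible drivers]{\rm
Let $Y_k(r)=Y_k(0)+r$ on $\R$, so that Lebesgue measure is invariant for both drivers. Take $\beta=(2,1)$ on $\{x_1<x_2\}$ and $\beta=(1,2)$ on $\{x_1\ge x_2\}$. Then $X_1-X_2$ reaches zero, and afterwards it can neither leave zero nor stay there. So \eqref{tce} has no global solution from any starting point. The symmetry assumption in Condition \ref{cond} therefore cannot simply be omitted.}
\end{example}

\begin{example}[Three clocks]{\rm
We show that Theorems \ref{weakstrong} and \ref{brown} do not extend to three clocks. As in Tsirelson's example \cite{Tsi}, information is passed upward through infinitely many scales. For $k\ge9$ put
\[
r_k=2^{-k^2},\qquad \xi_k=2^{k^3},\qquad \ell_k=\xi_k^{-2},\qquad a_k=2^{8k^2}/\xi_k,\qquad N_k=r_k^3/\ell_k .
\]
Let $(i_k,j_k)=(1,2)$ for odd $k$, and $(i_k,j_k)=(2,1)$ for even $k$. Let $\chi:\R\to[0,1]$ be smooth, supported in $(1,4)$, and equal to $1$ on $[2,3]$. On $\R^3$ define $\beta_3=1$ and
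\begin{equation}\label{rates}
\beta_i(x)=1+\sum_{k:\,i_k=i}a_k\,\chi(x_3/r_k)\cos\big(\xi_k(x_{j_k}+x_3)\big),\qquad i=1,2 .
\end{equation}
These rates lie in $[\frac12,\frac32]$. They are H\"older continuous of every order $\alpha<1$, because $\sum a_k\xi_k^\alpha<\infty$. With three independent real Brownian motions as drivers, Theorem \ref{kurtz} gives existence and uniqueness in law. We prove that there is no strong solution from any starting point.

\medskip\noindent
{\it The third coordinate:} Write $b=Y_3=X_3$. Let $T$ be the first time at which $b=1$ after the first zero of $b$, and let $g>0$ be the last zero before $T$. Let $t_k$ be the first time after $g$ at which $b=r_k$. Set
\[
I_k=[t_k,t_{k-1}],\qquad \chi_k(t)=1_{I_k}(t)\,\chi(b(t)/r_k),\qquad U_k(t)=\ell_k^{-1}\int_t^{t+\ell_k}e^{\ii\xi_kb(s)}\,ds .
\]
Call a pair $(t,\delta)$ {\em good} in either of the following cases:
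\[
\delta\ge\ell_k\ \text{ and }\ |U_k(t)|-|U_k(t+\delta)|\ge\tfrac12,
\qquad\text{or}\qquad
\delta<\ell_k\ \text{ and }\ |U_k(t)+U_k(t+\delta)|\ge\tfrac12 .
\]
There is a constant $c>0$ such that, almost surely, the following hold for all large $k$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item On $I_k$, only the $k$th term of \eqref{rates} can be nonzero.
\item $\chi_k=1$ on some interval $[p_k,p_k+r_k^3]$, and $\chi_k$ oscillates by at most $\frac1{10}$ on every interval of length $\ell_k$.
\item For all $t,\delta\in[0,k]$, at least $cN_k$ of the pairs $(t+\nu\ell_k,\delta)$, $0\le\nu<N_k$, are good.
\end{enumerate}
By Theorem \ref{A4}, the probability that $b$ returns to $4r_{k+1}$ during $[t_k,T]$ is at most $4r_{k+1}/r_k$. These bounds are summable, which gives (1). Property (2) holds because $b$ is locally H\"older of order $\frac25$, and $\chi(b/r_k)$ vanishes at both ends of $I_k$.

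For (3), first fix $(t,\delta)$ and replace $\frac12$ by $\frac34$ in the definition of a good pair. By Brownian scaling, each pair is then good with probability at least some absolute constant $\pi_0>0$. Indeed, if $\delta\ge\ell_k$, the two moduli are independent and each can be close to $0$ or to $1$. If $\delta<\ell_k$, it suffices that $\xi_kb$ oscillate little on a double cell.

Each of the $N_k$ events shares increments of $b$ with at most four others, so we can select $N_k/5$ of them that are independent. By Hoeffding's inequality, fewer than $\pi_0N_k/10$ of the events occur with probability at most $e^{-c'N_k}$. Take a union bound over $(t,\delta)$ in the grid of mesh $\ell_k/64$, and apply the Borel--Cantelli lemma. Since $U_k$ is $(2/\ell_k)$-Lipschitz, rounding $t$ and $\delta$ down to the grid gives (3).

\medskip\noindent
{\it A perturbed solution:} Suppose that $\tau=F(Y)$ is a strong solution. Choose $u_0>0$ with $\PP(g>2u_0)\ge\frac12$. For odd $n$, let $Y^n$ be obtained from $Y$ by adding $(\pi/\xi_n)\min(r/u_0,1)$ to $Y_2(r)$, and put $\hat\tau=F(Y^n)$. By the Cameron--Martin theorem, $\hat\tau$ solves the equation driven by $Y^n$, and the law of $Y^n$ tends to that of $Y$ in total variation. Approximating $F$ in probability by continuous maps, we obtain
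\begin{equation}\label{conv}
\sup_{t\le T}|\hat\tau(t)-\tau(t)|\to0\quad\text{in probability as }n\to\infty .
\end{equation}

From now on we condition on a path $b$ that satisfies (1)--(3) and $g>2u_0$. After time $g$, the perturbed solution reads the driver $Y_2+\pi/\xi_n$. Put $\Delta=\tau-\hat\tau$. For $k\le n$, say that the clocks are {\em separated at stage $k$} if $k=n$ or $|\Delta_{j_k}(t_k)|\ge\ell_k$.

\medskip\noindent
{\it One stage:} We claim that, for $k_0(b)\le k\le n$,
\begin{equation}\label{stage}
\PP(\text{separated at stage $k$ but not at stage $k-1$}\mid b)\le C\,2^{-k^2/2}.
\end{equation}
Write $i=i_k=j_{k-1}$, $j=j_k$ and $\delta=|\Delta_j(t_k)|$. Note that $\delta\le T\le k$ for large $k$. Let $\mathcal H_r$ be generated by the whole path of $Y_i$ and by $Y_j$ on $[0,r]$. Since both solutions are strong, $\zeta=\tau_j(t_k)\vee\hat\tau_j(t_k)$ is an $\mathcal H$-stopping time, and $\tau(t_k),\hat\tau(t_k)$ are $\mathcal H_\zeta$-measurable. The increments of $W(t)=Y_j(\zeta+t-t_k)$, $t\ge t_k$, form a Brownian motion independent of $\mathcal H_\zeta$.

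By (1), both $j$th clocks run at unit speed on $I_k$. The leading clock reads $W(t)$ at time $t$, and the other reads it at time $t+\delta$. Hence
\begin{gather*}
\pm\Delta_i(t_{k-1})=V+a_k\operatorname{Re}\int_{I_k}e^{\ii\xi_kW(t)}q(t)\,dt,\\
q(t)=e^{\ii\psi}\chi_k(t)e^{\ii\xi_kb(t)}-e^{\ii\psi'}\chi_k(t+\delta)e^{\ii\xi_kb(t+\delta)} .
\end{gather*}
Here the sign, $V$, $\psi$ and $\psi'$ are $\mathcal H_\zeta$-measurable, and $|\psi-\psi'|=\pi$ when $k=n$. Divide $[p_k,p_k+r_k^3]$ into $N_k$ cells of length $\ell_k$. If the clocks are separated at stage $k$, then by (2) and (3) the average of $q$ has modulus at least $\frac13$ on at least $cN_k$ cells.

Condition further on $\mathcal H_\zeta$ and on $W$ outside the open cells. The contributions of the cells become independent. Each has the form
\[
a_k\ell_k\operatorname{Re}\int_0^1e^{\ii B(r)}\tilde q(r)\,dr,\qquad |\tilde q|\le2,
\]
where $B$ is a Brownian bridge from $0$ to a point $z$.

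On the set where $|z|\le1$ and $|\int\tilde q|\ge\frac13$, the variance of $\operatorname{Re}\int e^{\ii B}\tilde q$ is bounded below by a positive constant. To see this, note that the set is compact and the variance is continuous, with the weak$^*$ topology for $\tilde q$. If the variance vanished, the functional would be constant on all continuous paths from $0$ to $z$. Approximating constant paths would then show that $\operatorname{Re}(e^{\ii\vartheta}\int\tilde q)$ does not depend on $\vartheta$, which is false.

The endpoints $z$ of the cells are independent standard normal variables, independent of $\mathcal H_\zeta$. So, outside an event of probability $e^{-c''N_k}$, at least $cN_k/2$ cells satisfy both requirements. By Theorem \ref{A5}, the conditional probability that $|\Delta_i(t_{k-1})|<\ell_{k-1}$ is then at most
\[
\frac{C}{\sqrt{N_k}}\Big(1+\frac{\ell_{k-1}}{a_k\ell_k}\Big)\le C'2^{-k^2/2}.
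\]
The last inequality uses $\ell_{k-1}/\ell_k\le2^{6k^2}$ and $a_k\sqrt{N_k}=2^{13k^2/2}$. This proves \eqref{stage}.

\medskip\noindent
{\it Conclusion:} Choose $k_1=k_1(b)\ge k_0(b)$ so that the bounds in \eqref{stage} sum to at most $\frac12$ over $k\ge k_1$. The clocks are always separated at stage $n$. Therefore, for every odd $n\ge k_1$,
\[
\PP\Big(\sup_{t\le T}|\hat\tau(t)-\tau(t)|\ge\ell_{k_1-1}\ \Big|\ b\Big)\ge\tfrac12
\qquad\text{on }\{g>2u_0\}.
\]
Since $k_1$ does not depend on $n$, this contradicts \eqref{conv}.}
\end{example}

\appendix
\section{Appendix}

\subsection{Diffusions with measurable coefficients}

\begin{theorem}[{\cite[Section 2.3]{Kr80}}]\label{A1}
Let $Z$ be a continuous martingale in $\R^d$ with $d\langle Z\rangle_s=a_s\,ds$ and $\e I\le a_s\le I$. Then, for all Borel $f$,
\[
\EE\int_0^\infty e^{-s}|f(Z_s)|\,ds\le C(d,\e)\|f\|_{L^d}.
\]
\end{theorem}

\begin{theorem}[Krylov--Safonov; {\cite[Corollary 9.24]{GiTr}}]\label{A2}
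Let $v\in C^2(\R^d)$ and $\e I\le a(x)\le I$. Suppose that $|v|$ and $|\sum a_{ij}\partial_{ij}v|$ are bounded by $\Lambda$. Then $v$ is H\"older continuous, with exponent and constant depending only on $d$, $\e$ and $\Lambda$.
\end{theorem}

\begin{theorem}[\cite{Kr69}]\label{A3}
If $a$ is a bounded, Borel, uniformly elliptic matrix function on $\R^2$, then the martingale problem for $\frac12\sum a_{ij}(x)\partial_{ij}$ has a unique solution from every starting point.
\end{theorem}

\subsection{Two probabilistic facts}

\begin{theorem}[Williams; {\cite[Chapters VI and VII]{RY}}]\label{A4}
A real Brownian motion started at $0$, observed from its last zero before hitting $1$ until it hits $1$, is a three-dimensional Bessel process started at $0$ and stopped at $1$. A three-dimensional Bessel process started at $r$ hits $r'<r$ with probability $r'/r$.
\end{theorem}

\begin{theorem}[A consequence of the Berry--Esseen inequality]\label{A5}
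Let $S$ be a finite sum of independent real random variables bounded by $2$, with $\operatorname{Var}S=\sigma^2>0$. Then $\PP(S\in I)\le C(1+|I|)/\sigma$ for every interval $I$, where $C$ is an absolute constant.
\end{theorem}

\end{document}
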